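\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\ddj{\dot\Delta_j}
\def\tilde{\widetilde}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[Compressible Navier-Stokes-Poisson system]{A short proof of the time-weighted inequality for the compressible Navier-Stokes-Poisson system in the critical $L^{p}$ framework}
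\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi and Xu proved a time-weighted inequality which describes the decay of small solutions to the compressible Navier-Stokes-Poisson system in critical $L^p$ Besov spaces. We give a short proof of it for the full range of parameters. The $j$-th dyadic block of the solution is multiplied by $(1+t\min(4^j,1))^M$. This weight is absorbed by the linear dissipation and is compatible with products, so the decay follows from a quadratic estimate of the same form as the one behind global existence. The argument needs no smallness of the additional low-frequency norm, and it shows that the high frequencies decay at any prescribed algebraic rate.
\end{abstract}

\maketitle

\section{Introduction}
A viscous barotropic fluid of charged particles, moving in its own electric field, is governed by the Navier-Stokes-Poisson system
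\begin{equation}\label{NSP}
\left\{
\begin{array}{l}
\partial_t\varrho+\div(\varrho u)=0,\\
\partial_t(\varrho u)+\div(\varrho u\otimes u)+\nabla P(\varrho)=\div\big(2\mu D(u)+\lambda\div u\,\mathrm{Id}\big)-\varrho\nabla\psi,\\
-\Delta\psi=\varrho-\varrho_\infty.
\end{array}
\right.
\end{equation}
The density $\varrho$, the velocity $u$ and the potential $\psi$ are defined on $\R_+\times\R^d$ with $d\geq2$, and $D(u)$ is the symmetric part of $\nabla u$. The pressure $P$ and the viscosities $\mu,\lambda$ are smooth functions of $\varrho$, with $\mu>0$ and $\lambda+2\mu>0$. We are interested in the large-time behavior of solutions whose data $(\varrho_0,u_0)$ are close to $(\varrho_\infty,0)$. As in \cite{SX}, we take $\varrho_\infty=1$, $P'(1)=1$ and $2\mu(1)+\lambda(1)=1$, and we put $a\triangleq\varrho-1$.

For smooth data, decay rates were found by Li, Matsumura \& Zhang \cite{LMZ} through spectral analysis, and by Wang \cite{W} through energy estimates. At critical regularity, the global theory of the compressible Navier-Stokes equations \cite{D1,CD1,CMZ,HB} was carried over to \eqref{NSP} by Hao \& Li \cite{HL} and by Chikami \& Danchin \cite{CD2}. We recall the result of \cite{CD2} in the form given in \cite[Theorem 1.1]{SX}, where the viscosities may depend on $\varrho$. The superscripts $\ell$ and $h$ restrict a Besov norm to the dyadic blocks $j\leq j_0$ and $j\geq j_0-1$, respectively.

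\begin{thm}\label{Thm1}
Let $d\geq2$ and
\begin{equation}\label{p}
2\leq p\leq\min\big(4,2d/(d-2)\big),\qquad p\neq4\ \hbox{ if }\ d=2.
\end{equation}
There are $j_0\in\N$ and a small $c=c(p,d,\mu,\lambda,P)>0$ with the following property. If $(a_0,u_0)\in\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$ and
$$
\cE_{p,0}\triangleq\|(a_0,\nabla u_0)\|^\ell_{\dot B^{d/2-2}_{2,1}}+\|(\nabla a_0,u_0)\|^h_{\dot B^{d/p-1}_{p,1}}\leq c,
$$
then \eqref{NSP} has a unique global solution, continuous in time with values in the space of the data, such that
\begin{align*}
\cE_p(t)\triangleq{}&\|(a,\nabla u)\|^\ell_{\tilde L^\infty_t(\dot B^{d/2-2}_{2,1})}+\|(a,\nabla u)\|^\ell_{L^1_t(\dot B^{d/2}_{2,1})}\\
&+\|(\nabla a,u)\|^h_{\tilde L^\infty_t(\dot B^{d/p-1}_{p,1})}+\|(a,\nabla u)\|^h_{L^1_t(\dot B^{d/p}_{p,1})}\leq C\cE_{p,0}\quad\hbox{for all }t>0.
\end{align*}
\end{thm}

Let $E\triangleq\nabla\psi=\nabla(-\Delta)^{-1}a$ and $\cA\triangleq\mu(1)\Delta+(\lambda(1)+\mu(1))\nabla\div$. Then \eqref{NSP} reads
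\begin{equation}\label{pert}
\left\{
\begin{array}{l}
\partial_ta+\div u=-\div(au),\\
\partial_tu-\cA u+\nabla a+E=g\triangleq\cB u-K(a)\nabla a,
\end{array}
\right.
\end{equation}
where $K(a)\triangleq\frac{P'(1+a)}{1+a}-1$ and $\cB$ is the linear operator
$$
\cB z\triangleq-u\cdot\nabla z-\frac a{1+a}\cA z+\frac1{1+a}\div\big(2\tilde\mu(a)D(z)+\tilde\lambda(a)\div z\,\mathrm{Id}\big),
$$
with $\tilde\mu(a)\triangleq\mu(1+a)-\mu(1)$ and $\tilde\lambda(a)\triangleq\lambda(1+a)-\lambda(1)$. We write $\Lambda\triangleq(-\Delta)^{1/2}$, $\tilde a\triangleq\Lambda^{-1}a$ and $\langle t\rangle\triangleq\sqrt{1+t^2}$.

Our purpose is to give a short proof of the main theorem of Shi \& Xu \cite{SX}, in the following form.

\begin{thm}\label{Thm2}
Let $d\geq2$, let $p$ satisfy \eqref{p}, and let $(\varrho,u)$ be the solution of Theorem \ref{Thm1}, where $c=c(p,d,\mu,\lambda,P)$ is taken small enough. Suppose that
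\begin{equation}\label{s1}
1-\frac d2<s_1\leq\frac{2d}p-\frac d2\quad\hbox{and}\quad
\cD_{p,0}\triangleq\|a_0\|^\ell_{\dot B^{-s_1-1}_{2,\infty}}+\|u_0\|^\ell_{\dot B^{-s_1}_{2,\infty}}<\infty.
\end{equation}
For $0<\varepsilon\leq\frac12$, set $\alpha\triangleq s_1+\frac d2+\frac12-\varepsilon$ and
\begin{align*}
\cD_p(t)\triangleq{}&\sup_{s\in[\varepsilon-s_1,\frac d2+1]}\big\|\langle\tau\rangle^{\frac{s_1+s}2}(\tilde a,u)\big\|^\ell_{L^\infty_t(\dot B^s_{2,1})}\\
&+\|\langle\tau\rangle^\alpha(\nabla a,u)\|^h_{\tilde L^\infty_t(\dot B^{d/p-1}_{p,1})}+\|\tau^\alpha\nabla u\|^h_{\tilde L^\infty_t(\dot B^{d/p}_{p,1})}.
\end{align*}
Then, with a constant independent of the data and of $t\geq0$,
\begin{equation}\label{main}
\cD_p(t)\lesssim\cI_0\triangleq\cD_{p,0}+\|(\nabla a_0,u_0)\|^h_{\dot B^{d/p-1}_{p,1}}.
\end{equation}
\end{thm}

\begin{rem}
In \cite[Theorem 1.2]{SX}, which extends \cite{BWY,CD2}, the quantity $\cD_{p,0}$ is also assumed to be small. Shi \cite{S} later obtained decay without that assumption, by the Lyapunov method of Guo \& Wang \cite{GW} and Xin \& Xu \cite{XX}. The theorem of \cite{S} bounds $u$ in $\dot B^s_{p,1}$ for $s\leq\frac dp-1$ and $a$ for $s\leq\frac dp-2$. It does not contain \eqref{main}, which reaches two more derivatives and has a faster rate at high frequencies.
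\end{rem}

Theorem \ref{Thm2} follows from the next statement by summing a geometric series.

\begin{thm}\label{Thm3}
Let $M\geq1$ and let $(\varrho,u)$ be the solution of Theorem \ref{Thm1}. There is $c_M=c_M(p,d,\mu,\lambda,P)>0$ such that $\cE_{p,0}\leq c_M$ implies, for all $t\geq0$,
\begin{equation}\label{high}
\|\langle\tau\rangle^M(\nabla a,u)\|^h_{\tilde L^\infty_t(\dot B^{d/p-1}_{p,1})}
+\|\min(\tau,1)\langle\tau\rangle^M\nabla u\|^h_{\tilde L^\infty_t(\dot B^{d/p}_{p,1})}\lesssim\cE_{p,0}.
\end{equation}
If \eqref{s1} holds as well, then
\begin{equation}\label{low}
\|\ddj(\tilde a,u)(t)\|_{L^2}\lesssim2^{js_1}(1+4^jt)^{-M}\,\cI_0\quad\hbox{for all }j\leq j_0\hbox{ and }t\geq0.
\end{equation}
\end{thm}

\begin{rem}
The exponent $\alpha$ is described as optimal in \cite[Remark 1.1]{SX}, but \eqref{high} shows that, for small data, any larger exponent is allowed. The computation given there is an upper bound for the high frequencies of $u^\ell\cdot\nabla u^\ell$. It does not use the fact that two very low frequencies cannot produce a high one.
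\end{rem}

The usual rates in Lebesgue spaces are a direct consequence.

\begin{cor}\label{Cor}
Under the assumptions of Theorem \ref{Thm2}, let $p\leq r\leq\infty$, $l\in\R$ and $s\triangleq l+d(\frac12-\frac1r)$. Then for $t\geq1$,
\begin{align*}
\|\Lambda^l(\varrho-1)(t)\|_{L^r}&\lesssim\cI_0\,t^{-\frac{s_1+s+1}2}&&\hbox{if }\ -s_1-1<s\leq d/2,\\
\|\Lambda^lu(t)\|_{L^r}&\lesssim\cI_0\,t^{-\frac{s_1+s}2}&&\hbox{if }\ -s_1<s\leq d/2+1.
\end{align*}
\end{cor}

Let us explain the method. The proof in \cite{SX} follows the scheme of Danchin \& Xu \cite{DX} and bootstraps $\cD_p$ itself. Each nonlinear term is split according to frequencies, each piece is assigned a decay rate, and the rates are inserted in time convolutions. The cases $p\leq d$ and $p>d$ are treated separately, and a second series of nonlinear estimates is needed at high frequencies. Here we attach to the $j$-th block the weight
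\begin{equation}\label{w}
w_j(t)\triangleq\big(1+t\min(4^j,1)\big)^M.
\end{equation}
Since this block is damped at the rate $\min(4^j,1)$, the weight does not alter the linear estimates. Since $w_j$ increases with $j$ at a bounded geometric rate, it does not alter the product laws either. Thus \emph{no decay rate is computed for any nonlinear term}. The nonlinearity $(au,g)$ is handled by one product estimate (Proposition \ref{PropMain}), which covers all frequencies, all $p$ and all $s_1$ at once. The index $s$ and the exponent $\alpha$ appear only in the final summation.

Several ingredients come from earlier work. Deducing decay from a growing Fourier weight is the principle of the Gevrey method of Foias \& Temam \cite{FT} and Oliver \& Titi \cite{OT}. Charve, Danchin \& Xu \cite{CDX} applied it to capillary fluids, whose density is smoothed, and obtained rapid decay of the high frequencies. The weight \eqref{w} is a polynomial substitute, frozen at frequency one because the density in \eqref{NSP} is not smoothed. Time-dependent dyadic weights were used for local existence in \cite{CMZ2}, and powers of $t$ are inserted in dyadic energy estimates in, for example, \cite{BSXZ,D2}. The propagation of a large negative norm by an estimate which is linear in that norm is found in \cite{XX,S}, and the sequences $m$ below are a variant of Tao's frequency envelopes \cite{T}. The linear analysis is the customary one. It relies on the Lyapunov functional of \cite[Lemma 3.1]{S}, modeled on \cite{D1}, and on the effective velocity of Hoff \cite{HD} and Haspot \cite{HB}. The last gain of regularity comes from parabolic maximal regularity, as in \cite{DX,SX}.

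Section 2 contains the Littlewood-Paley tools and the weighted estimates. Theorems \ref{Thm3} and \ref{Thm2} and Corollary \ref{Cor} are proved in Section 3. Apart from Theorem \ref{Thm1}, which supplies the solution, we quote only textbook facts from \cite{BCD}.

\section{Preliminary}
Throughout, $p$ satisfies \eqref{p} and $M\geq1$ is fixed. The constants in $\lesssim$ may depend on $d,p,M,j_0,\mu,\lambda,P$. They depend on $s_1$ and $\varepsilon$ only in the estimates involving $\cI_0$ and in the final summation. Put
$$
\frac1{p^*}\triangleq\frac12-\frac1p,\qquad\gamma_0\triangleq\frac{2d}p-1.
$$
For $p\geq2$, condition \eqref{p} says exactly that
\begin{equation}\label{p2}
p^*\geq\max(p,d)\quad\hbox{and}\quad\gamma_0>0.
\end{equation}

Let $(\ddj)_{j\in\Z}$ be the homogeneous Littlewood-Paley decomposition of \cite[Chap.~2]{BCD}. We write $f_j\triangleq\ddj f$, whose spectrum lies in $\{\frac342^j\leq|\xi|\leq\frac832^j\}$, and $\dot S_jf\triangleq\sum_{k<j}f_k$. (The symbols $a_0,u_0$ always denote the data.) The Besov and Chemin-Lerner norms are
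$$
\|f\|_{\dot B^\sigma_{p,r}}\triangleq\big\|\big(2^{j\sigma}\|f_j\|_{L^p}\big)_j\big\|_{\ell^r},\qquad
\|f\|_{\tilde L^q_T(\dot B^\sigma_{p,1})}\triangleq\sum_j2^{j\sigma}\|f_j\|_{L^q(0,T;L^p)}.
$$
We denote by $\cQ\triangleq-\nabla(-\Delta)^{-1}\div$ and $\cP\triangleq\mathrm{Id}-\cQ$ the projectors on potential and divergence-free fields, so that $e^{t\cA}=e^{t\mu(1)\Delta}\cP+e^{t\Delta}\cQ$. The following facts can be found in \cite[Chap.~2]{BCD}.

\begin{prop}\label{PropStd}
\begin{enumerate}
\item[(i)] (Bernstein) If the spectrum of $f$ lies in $\{|\xi|\leq C2^j\}$ and $1\leq r_1\leq r_2\leq\infty$, then $\|\nabla^nf\|_{L^{r_2}}\lesssim2^{j(n+d/r_1-d/r_2)}\|f\|_{L^{r_1}}$. If $A$ is smooth on $\R^d\setminus\{0\}$ and homogeneous of degree $\sigma$, then $\|A(D)f_j\|_{L^r}\lesssim2^{j\sigma}\|f_j\|_{L^r}$.
\item[(ii)] We have $\|e^{t\Delta}f_j\|_{L^r}\lesssim e^{-c4^jt}\|f_j\|_{L^r}$, and hence the same bound for $e^{t\cA}$.
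\item[(iii)] If $-\frac dp<\sigma\leq\frac dp$, then $\|FG\|_{\dot B^\sigma_{p,1}}\lesssim\|F\|_{\dot B^{d/p}_{p,1}}\|G\|_{\dot B^\sigma_{p,1}}$. The same is true in Chemin-Lerner norms, with H\"older's rule for the time exponents.
\item[(iv)] We have $\sum_j2^{jd/p}\|[u\cdot\nabla,\ddj]a\|_{L^p}\lesssim\|\nabla u\|_{\dot B^{d/p}_{p,1}}\|a\|_{\dot B^{d/p}_{p,1}}$.
\end{enumerate}
\end{prop}

Note that $\sigma=\frac dp-1$ is allowed in (iii), because $\gamma_0>0$.

The weight \eqref{w} satisfies $w_j(0)=1$ and
\begin{equation}\label{w2}
1\leq w_j\leq w_{j+1}\leq4^Mw_j,\qquad w_j(t)\leq w_j(t-\tau)\,w_j(\tau)\quad(0\leq\tau\leq t).
\end{equation}
If $\kappa\gtrsim\min(4^j,1)$, the last inequality gives $w_j(t)e^{-\kappa(t-\tau)}\lesssim e^{-\kappa(t-\tau)/2}w_j(\tau)$. So if nonnegative functions $\phi$ and $h$ satisfy
$$
\phi(t)\lesssim e^{-\kappa t}\phi(0)+\int_0^te^{-\kappa(t-\tau)}h(\tau)\,d\tau,
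$$
then Young's inequality yields
\begin{gather}
\|w_j\phi\|_{L^\infty_T}+\kappa\|w_j\phi\|_{L^1_T}\lesssim\phi(0)+\|w_jh\|_{L^1_T},\label{Y1}\\
\kappa\|w_j\phi\|_{L^\infty_T}\lesssim\kappa\,\phi(0)+\|w_jh\|_{L^\infty_T}.\label{Y2}
\end{gather}

\begin{defn}
The weighted norms, at a given time and on $[0,T]$, are
$$
\|f\|_{B^\sigma_w}\triangleq\sum_jw_j2^{j\sigma}\|f_j\|_{L^p},\qquad
\|f\|_{\tilde L^q_T(B^\sigma_w)}\triangleq\sum_j2^{j\sigma}\|w_jf_j\|_{L^q_T(L^p)}.
$$
We abbreviate $B\triangleq B_w^{d/p}$. Note that $\|f\|_{L^\infty}\lesssim\|f\|_B$.
\end{defn}

\begin{prop}\label{PropW}
Items (iii) and (iv) of Proposition \ref{PropStd} remain true, uniformly in time, when every $\dot B^\sigma_{p,1}$ is replaced by $B^\sigma_w$. Moreover, if $H$ is smooth on $\R$, $H(0)=0$ and $\|a\|_{L^\infty}\leq1$, then $\|H(a)\|_B\leq C_H\|a\|_B$, and likewise in $\tilde L^\infty_T(B)$.
\end{prop}

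\begin{proof}
Both $\ddj(F_kG_l)$ and $[u_k\cdot\nabla,\ddj]a_l$ vanish unless $j\leq\max(k,l)+3$, and then $w_j\lesssim w_kw_l$ by \eqref{w2}. It is therefore enough to apply (iii) to $(w_kF_k,w_lG_l)$ and (iv) to $(w_ku_k,w_la_l)$, and to sum over $k$ and $l$.

For the composition we use Meyer's telescoping series
$$
H(a)=\sum_kh^{(k)}a_k,\qquad h^{(k)}\triangleq\int_0^1H'(\dot S_ka+\tau a_k)\,d\tau.
$$
The chain rule and Bernstein's inequality give $\|\nabla^n(h^{(k)}a_k)\|_{L^p}\lesssim2^{kn}\|a_k\|_{L^p}$ for each $n\geq0$. Hence $\|\ddj(h^{(k)}a_k)\|_{L^p}\lesssim\min(1,2^{n(k-j)})\|a_k\|_{L^p}$. Taking $n\geq2M+2d/p$ and using \eqref{w2}, we get
$$
w_j2^{jd/p}\|\ddj H(a)\|_{L^p}\lesssim\sum_k2^{-|j-k|d/p}\,w_k2^{kd/p}\|a_k\|_{L^p}.
$$
It remains to sum over $j$, with or without first taking the supremum in time.
\end{proof}

The next family of norms treats the critical regularity and assumption \eqref{s1} together.

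\begin{defn}
Let $p_j\triangleq2$ for $j\leq j_0$ and $p_j\triangleq p$ for $j>j_0$. A sequence $m=(m_k)_{k\in\Z}$ is called admissible if $m_k=1$ for $k\geq0$ and $m_{k+1}\leq m_k\leq2^{\gamma_0}m_{k+1}$ for all $k$. We set
$$
[f]_j\triangleq w_j2^{j(d/p_j-1)}\|f_j\|_{L^{p_j}},\qquad\|f\|_m\triangleq\sup_{k\in\Z}\ m_k\sum_{j\leq k}[f]_j.
$$
\end{defn}

The constant sequence $m=\mathbf 1$ gives the weighted critical norm $\|f\|_{\mathbf 1}=\sum_j[f]_j$, which is the smallest of the family. The choice $m_k=2^{-k(s_1+d/2-1)}$ for $k<0$ corresponds to $\dot B^{-s_1}_{2,\infty}$ at low frequencies. By Bernstein's inequality,
\begin{equation}\label{Bern}
w_l\|f_l\|_{L^r}\lesssim2^{l(1-d/r)}[f]_l\quad\hbox{for }p\leq r\leq\infty.
\end{equation}
In particular, $\|f\|_{B_w^{d/p-1}}\lesssim\|f\|_{\mathbf 1}$.

\begin{prop}\label{PropMain}
Uniformly in time and in the admissible sequence $m$,
\begin{equation}\label{prod}
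\|FG\|_m\lesssim\|F\|_B\|G\|_m+\|F\|_{L^{p^*}}\sum_{j_0<l\leq j_0+4}[G]_l.
\end{equation}
\end{prop}

\begin{proof}
With $F'_l\triangleq F_{l-1}+F_l+F_{l+1}$, Bony's decomposition reads
$$
FG=\sum_l\dot S_{l-1}F\,G_l+\sum_lF_l\,\dot S_{l-1}G+\sum_lF'_l\,G_l.
$$
The block $\ddj$ sees only the terms with $|j-l|\leq4$ in the first two sums, and those with $j\leq l+3$ in the third. In all cases $w_j\lesssim w_l$. We fix $k$ and bound the contribution of each sum to $m_k\sum_{j\leq k}[FG]_j$.

\emph{First sum.} If $p_l\leq p_j$, Bernstein's inequality gives $[\dot S_{l-1}F\,G_l]_j\lesssim\|F\|_{L^\infty}[G]_l$. Since $m_k\lesssim m_{k+4}$, these terms contribute at most a multiple of
\begin{equation}\label{contrib}
\|F\|_B\ m_k\sum_{i\leq k+4}[G]_i\lesssim\|F\|_B\|G\|_m.
\end{equation}
If $p_l>p_j$, then $j\leq j_0<l\leq j_0+4$, and H\"older's inequality gives $[\dot S_{l-1}F\,G_l]_j\lesssim\|F\|_{L^{p^*}}[G]_l$. Such terms occur only when $k\geq j\geq-3$, so that $m_k\lesssim1$. They produce the last term of \eqref{prod}.

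\emph{Second sum.} Let $\frac1r=\frac1{p_j}-\frac1p$. Then $r\in\{p^*,\infty\}$, so $r\geq\max(p,d)$ by \eqref{p2}. Thus \eqref{Bern} gives $\|\dot S_{l-1}G\|_{L^r}\lesssim2^{l(1-d/r)}\sum_{i\leq l}[G]_i$, and by H\"older's inequality
$$
[F_l\,\dot S_{l-1}G]_j\lesssim w_l2^{ld/p}\|F_l\|_{L^p}\sum_{i\leq l}[G]_i.
$$
The contribution is again bounded by \eqref{contrib}.

\emph{Third sum.} As $1\leq p/2\leq2\leq p_j$, Bernstein's inequality from $L^{p/2}$ to $L^{p_j}$ and \eqref{Bern} yield
$$
[F'_lG_l]_j\lesssim w_l2^{j\gamma_0}\|F'_l\|_{L^p}\|G_l\|_{L^p}\lesssim2^{(j-l)\gamma_0}\,2^{ld/p}\|F'_l\|_{L^p}[G]_l.
$$
Because $\gamma_0>0$ and $m$ is admissible,
$$
m_k\sum_{j\leq\min(k,l+3)}2^{(j-l)\gamma_0}\lesssim m_k\min\big(1,2^{(k-l)\gamma_0}\big)\leq m_l.
$$
Since $m_l[G]_l\leq\|G\|_m$, summation over $l$ gives $\|F\|_B\|G\|_m$ once more.
\end{proof}

\section{The proof of time-decay estimates}
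We prove Theorem \ref{Thm3} in three steps and then deduce the other statements. By Theorem \ref{Thm1} we may assume that $\|a(t)\|_{L^\infty}\leq\frac12$ for all $t$, so the functions of $a$ in \eqref{pert} may be regarded as smooth on $\R$. The letter $H$ stands for any smooth function vanishing at $0$ and determined by $\mu,\lambda,P$. With this convention, the components of $\cB z$ are finite sums of terms of the types
\begin{equation}\label{types}
u\,\nabla z,\qquad\nabla H(a)\,\nabla z,\qquad H(a)\nabla^2z.
\end{equation}
We set $U\triangleq(E,\nabla a,u)$ and $N\triangleq(au,g)$, and we note that $\|U(0)\|_{\mathbf 1}\lesssim\cE_{p,0}$.

\subsection{First Step: Bounds for a Single Dyadic Block}
Define
$$
R_j\triangleq\|[u\cdot\nabla,\ddj]a\|_{L^p}+\|\ddj(a\div u)\|_{L^p}+\|\div u\|_{L^\infty}\|a_j\|_{L^p}\quad\hbox{if }j>j_0,
$$
and $R_j\triangleq0$ if $j\leq j_0$.

\begin{lem}\label{LemLin}
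For all $j\in\Z$ and $T>0$,
\begin{multline}\label{lin}
\sup_{[0,T]}\,[U]_j+\int_0^Tw_j2^{jd/p}\|(a_j,\nabla u_j)\|_{L^p}\,dt\\
\lesssim[U(0)]_j+\int_0^T\big([N]_j+w_j2^{jd/p}R_j\big)\,dt.
\end{multline}
\end{lem}

\begin{proof}
We have $a=-\div E$ and $\nabla a=-\Delta E=-\cA E$. So \eqref{pert} can be written as
\begin{equation}\label{Eu}
\partial_tE-\cQ u=\cQ(au),\qquad\partial_tu-\cA u+(1-\Delta)E=g.
\end{equation}

\emph{Large frequencies.} In terms of the effective velocity $v\triangleq u+E$, the system becomes
\begin{gather*}
\partial_tv-\cA v=\cQ v-2E+\cQ(au)+g,\\
\partial_ta+u\cdot\nabla a+a=-\div v-a\div u.
\end{gather*}
Let $j>j_0$ and apply $\ddj$ to both equations. For the first one we use Duhamel's formula and Proposition \ref{PropStd}(ii). We multiply the second one by $|a_j|^{p-2}a_j$ and integrate, which gives
$$
\frac d{dt}\|a_j\|_{L^p}+\|a_j\|_{L^p}\leq\|\div v_j\|_{L^p}+R_j.
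$$
Write $|f|_q\triangleq\|w_jf_j\|_{L^q_T(L^p)}$. Then \eqref{Y1}, with $\kappa=c4^j$ and with $\kappa=1$, yields
\begin{align*}
|v|_\infty+4^j|v|_1&\leq C\big(\|v_j(0)\|_{L^p}+|N|_1+|v|_1+2^{-j}|a|_1\big),\\
2^j\big(|a|_\infty+|a|_1\big)&\leq C\big(2^j\|a_j(0)\|_{L^p}+2^j\|w_jR_j\|_{L^1_T}+4^j|v|_1\big).
\end{align*}
Add $\frac1{2C}$ times the second line to the first. There is $j_1\geq j_0$, depending only on $C$ and $j_0$, such that for $j>j_1$ the terms with $|v|_1$ and $|a|_1$ on the right are absorbed by the left side. As $u=v-E$ and $\|E_j\|_{L^p}\lesssim2^{-j}\|a_j\|_{L^p}$, multiplication by $2^{j(d/p-1)}$ gives \eqref{lin} for $j>j_1$.

\emph{Bounded frequencies.} Let $j\leq j_1$, and let $S(t)$ be the semigroup of the left side of \eqref{Eu}. It acts on $\cP u$ as a heat flow. On the Fourier transform $(x,y)$ of $(E,\cQ u)$ it acts through the system
$$
x'=y,\qquad y'=-(1+|\xi|^2)x-|\xi|^2y,
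$$
whose matrix we call $L(\xi)$. A direct computation shows that
$$
\frac d{dt}\Big(2(1+|\xi|^2)|x|^2+|y|^2+\big|y+|\xi|^2x\big|^2\Big)=-2|\xi|^2\Big((1+|\xi|^2)|x|^2+|y|^2\Big).
$$
For $|\xi|\leq2^{j_1+2}$ both brackets are comparable to $|x|^2+|y|^2$, so $|e^{tL(\xi)}|\lesssim e^{-c|\xi|^2t}$ there. We claim that
\begin{equation}\label{semi}
\|S(t)(E_j,u_j)\|_{L^{p_j}}\lesssim e^{-c4^jt}\|(E_j,u_j)\|_{L^{p_j}}\quad\hbox{for }j\leq j_1.
\end{equation}
For $j\leq j_0$ this follows from Plancherel's theorem. The finitely many remaining blocks lie in a fixed annulus. On that annulus, iterating the identity $\partial_\xi e^{tL}=\int_0^te^{(t-\tau)L}(\partial_\xi L)e^{\tau L}d\tau$ shows that the derivatives of order $n$ of $e^{tL}$ are $O(\langle t\rangle^ne^{-ct})$. After a smooth cut-off, the kernel of $e^{tL(D)}$ therefore decays exponentially in $L^1$, and \eqref{semi} follows.

Now Duhamel's formula, \eqref{semi} and \eqref{Y1} give
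$$
\sup_{[0,T]}\,[(E,u)]_j+4^j\int_0^T[(E,u)]_j\,dt\lesssim[U(0)]_j+\int_0^T[N]_j\,dt.
$$
This implies \eqref{lin}, since $[\nabla a]_j\lesssim[E]_j$ for $j\leq j_1$, and $w_j2^{jd/p}\|(a_j,\nabla u_j)\|_{L^p}\lesssim4^j[(E,u)]_j$ by \eqref{Bern}.
\end{proof}

\subsection{Second Step: The Weighted Quadratic Inequality}
Fix a \emph{bounded} admissible sequence $m$, and put
$$
X(t)\triangleq\|U(t)\|_m,\qquad Y(t)\triangleq\|(a,\nabla u)(t)\|_B.
$$
Thanks to the Poisson term, Lemma \ref{LemLin} controls $a$ in the same time-integrable norm as $\nabla u$. This is why all the nonlinear terms obey one bound.

\begin{lem}\label{LemNL}
For almost every $t$, with a constant independent of $t$ and $m$,
\begin{equation}\label{NL}
\|N\|_m+\sum_jw_j2^{jd/p}R_j\lesssim(1+\|a\|_B)\,XY.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Bern}, and because derivatives are harmless on a fixed annulus,
\begin{equation}\label{min}
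\|a\|_B+\sum_{j_0<l\leq j_0+4}[(u,\nabla a,\nabla^2u)]_l\lesssim\min(X,Y).
\end{equation}
We also have
\begin{equation}\label{sum}
\|\nabla^2u\|_m+\|(a,\nabla u)\|_{L^{p^*}}\lesssim X+Y.
\end{equation}
Indeed, for $j\leq j_0$ we have $[\nabla^2u]_j\lesssim[U]_j$ and $\|(a_j,\nabla u_j)\|_{L^{p^*}}\lesssim2^{j(2-d/p^*)}[U]_j\lesssim[U]_j$. For $j>j_0$, where $m_j=1$, both quantities are $\lesssim w_j2^{jd/p}\|(a_j,\nabla u_j)\|_{L^p}$.

Proposition \ref{PropW} gives $\sum_jw_j2^{jd/p}R_j\lesssim\|a\|_B\|\nabla u\|_B\lesssim XY$. Next, by \eqref{types}, the components of $N$ are finite sums of products $FG$, where $(F,G)$ is one of
$$
(a,u),\quad(\nabla u,u),\quad(H(a),\nabla a),\quad(H'(a)\nabla u,\nabla a),\quad(H(a),\nabla^2u).
$$
We apply \eqref{prod}, and we use Proposition \ref{PropW} to bound $\|F\|_B$.
\begin{itemize}
\item For the first four pairs, $\|F\|_B\lesssim(1+\|a\|_B)Y$ and $\|G\|_m\leq X$.
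\item For the last pair, $\|F\|_B\lesssim\min(X,Y)$ by \eqref{min}, and $\|G\|_m\lesssim X+Y$ by \eqref{sum}.
\item For all five pairs, $|F|\lesssim|a|+|\nabla u|$ pointwise. So the last term of \eqref{prod} is $\lesssim(X+Y)\min(X,Y)$, by \eqref{sum} and \eqref{min}.
\end{itemize}
As $(X+Y)\min(X,Y)\leq2XY$, the lemma is proved.
\end{proof}

Now let
$$
\cX_m(T)\triangleq\sup_k\ m_k\sum_{j\leq k}\sup_{[0,T]}\,[U]_j,\qquad\cY(T)\triangleq\int_0^TY\,dt.
$$
Both are finite by Theorem \ref{Thm1}, since $m$ is bounded and $w_j\leq(1+T)^M$ on $[0,T]$. We sum \eqref{lin} over $j\leq k$ and multiply by $m_k$, which equals $1$ whenever a nonzero $R_j$ is present. Using \eqref{NL} and $\|a\|_B\lesssim\|U\|_{\mathbf 1}$, and taking the supremum over $k$, we obtain
\begin{equation}\label{quad}
\cX_m(T)+\cY(T)\leq C_1\|U(0)\|_m+C_1\big(1+\cX_{\mathbf 1}(T)\big)\,\cY(T)\,\cX_m(T),
\end{equation}
where $C_1$ is independent of $T$ and $m$. We use this inequality twice.

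First take $m=\mathbf 1$. Each $U_j$ is continuous in time with values in $L^{p_j}$, so $\cX_{\mathbf 1}+\cY$ is continuous in $T$ by dominated convergence. Its value at $T=0$ is $\|U(0)\|_{\mathbf 1}\lesssim\cE_{p,0}$. If $c_M$ is small enough, the usual continuity argument gives
\begin{equation}\label{crit}
\cX_{\mathbf 1}(T)+\cY(T)\lesssim\cE_{p,0}\quad\hbox{for all }T>0.
\end{equation}
By \eqref{Bern}, it follows that
\begin{equation}\label{Uw}
\|U\|_{\tilde L^\infty_T(B_w^{d/p-1})}\lesssim\cE_{p,0}.
\end{equation}
Since $w_j(t)\gtrsim\langle t\rangle^M$ for $j\geq j_0-1$, this bounds the first term of \eqref{high}.

Next, by \eqref{crit}, we may choose $c_M$ so that $C_1(1+\cX_{\mathbf 1})\cY\leq\frac12$. Then \eqref{quad} gives
\begin{equation}\label{Xm}
\cX_m(T)\leq2C_1\|U(0)\|_m\quad\hbox{for every bounded admissible }m.
\end{equation}
Assume \eqref{s1} and set $\gamma\triangleq s_1+\frac d2-1$. The condition on $s_1$ means precisely that $0<\gamma\leq\gamma_0$. Hence
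$$
m_k\triangleq\min\big(n,\max(1,2^{-k\gamma})\big)
$$
is bounded and admissible for every $n\geq1$. For $j\leq j_0$ we have $[U(0)]_j\lesssim2^{j\gamma}\cD_{p,0}$. Summing this geometric series shows that
\begin{equation}\label{data}
\cE_{p,0}+\|U(0)\|_m\lesssim\cI_0\quad\hbox{uniformly in }n.
\end{equation}
As $m_j[U(t)]_j\leq\cX_m(t)$, letting $n\to\infty$ in \eqref{Xm} gives $[U(t)]_j\lesssim2^{j\gamma}\cI_0$ for $j\leq j_0$. This is \eqref{low}, because $\|E_j\|_{L^2}=\|\tilde a_j\|_{L^2}$ and $w_j(t)\gtrsim(1+4^jt)^M$ for such $j$.

\subsection{Third Step: Gain of Regularity for the Velocity}
It remains to bound the second term of \eqref{high}. We argue by iteration, since this term is not yet known to be finite. Fix $T>0$, and for $q\in\{1,\infty\}$ let
$$
Z_q\triangleq\tilde L^q_T(B_w^{d/p+1}),\qquad\cG f(t)\triangleq\int_0^te^{(t-\tau)\cA}f(\tau)\,d\tau.
$$
Proposition \ref{PropStd}(ii) with \eqref{Y1}--\eqref{Y2}, and Proposition \ref{PropW} with \eqref{types} and \eqref{Uw}, give respectively
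$$
\|\cG f\|_{Z_q}\lesssim\|f\|_{\tilde L^q_T(B_w^{d/p-1})},\qquad
\|\cB z\|_{\tilde L^q_T(B_w^{d/p-1})}\lesssim\cE_{p,0}\|z\|_{Z_q},
$$
uniformly in $T$. So for small $c_M$ the operator $\cG\cB$ has norm at most $\frac12$ on both $Z_1$ and $Z_\infty$.

Let $\theta(t)\triangleq\min(t,1)$ and $z\triangleq\theta u$. Then $z(0)=0$, and by \eqref{pert}
$$
\partial_tz-\cA z=\cB z+f,\qquad f\triangleq\theta'u-\theta\big(E+\nabla a+K(a)\nabla a\big).
$$
From \eqref{Uw} and Proposition \ref{PropW} we get $\|f\|_{\tilde L^\infty_T(B_w^{d/p-1})}\lesssim\cE_{p,0}$. Iterating Duhamel's formula $z=\cG f+\cG\cB z$ yields
$$
z=\sum_{i=0}^{n-1}(\cG\cB)^i\cG f+(\cG\cB)^nz.
$$
Since $z\in Z_1$ by \eqref{crit}, the last term tends to $0$ in $Z_1$. The sum is bounded in $Z_\infty$ by $2\|\cG f\|_{Z_\infty}$. Passing to the limit in each block and using Fatou's lemma, we conclude that
$$
\|\theta u\|_{\tilde L^\infty_T(B_w^{d/p+1})}\lesssim\cE_{p,0}.
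$$
Restricting to $j\geq j_0-1$ gives the second half of \eqref{high}. Theorem \ref{Thm3} is proved.\qed

\subsection{The proof of Theorem \ref{Thm2}}
\begin{proof}
Apply Theorem \ref{Thm3} with $M=d+1$. Since $1-\frac d2<s_1\leq\frac d2$ and $\varepsilon\leq\frac12$, we have $1\leq\alpha\leq M$. Therefore $\langle\tau\rangle^\alpha\leq\langle\tau\rangle^M$ and $\tau^\alpha\leq\min(\tau,1)\langle\tau\rangle^M$. By \eqref{high} and \eqref{data}, the last two terms of $\cD_p(t)$ are $\lesssim\cI_0$.

In the first term, $\sigma\triangleq s_1+s$ belongs to $[\varepsilon,d+1]$, and \eqref{low} gives
$$
\|(\tilde a,u)(\tau)\|^\ell_{\dot B^s_{2,1}}\lesssim\cI_0\sum_{j\leq j_0}2^{j\sigma}(1+4^j\tau)^{-M}.
$$
For $\tau\leq1$ the sum is $\lesssim1$. For $\tau\geq1$, since $\sigma-2M\leq-1$, it is at most
$$
\tau^{-\sigma/2}\sum_{j\in\Z}\min\big((2^j\sqrt\tau)^{\varepsilon},(2^j\sqrt\tau)^{-1}\big)\lesssim\tau^{-\sigma/2}.
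$$
Both bounds are uniform in $s$, and \eqref{main} follows.
\end{proof}

\subsection{The proof of Corollary \ref{Cor}}
\begin{proof}
By Bernstein's inequality,
$$
\|\Lambda^lf\|_{L^r}\lesssim\|f\|^\ell_{\dot B^s_{2,1}}+\|f\|^h_{\dot B^{s+d/p-d/2}_{p,1}}.
$$
Take $f=u$ or $f=a=\Lambda\tilde a$, with $s$ in the stated range. The first term has the claimed decay by \eqref{main}, with $\varepsilon$ small enough. For $t\geq1$ the second term is $\lesssim\cI_0\,t^{-d-1}$ by \eqref{high}, which is faster than required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD}
H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \textit{Fourier analysis and nonlinear partial differential equations}, Grundlehren der mathematischen Wissenschaften, Vol. {\bf 343} (Springer, Berlin 2011).

\bibitem{BWY}
Q.~Bie, Q.~Wang and Z.-A.~Yao, Optimal decay rate for the compressible Navier-Stokes-Poisson system in the critical $L^p$ framework, \textit{J. Differential Equations} {\bf 263} (2017) 8391--8417.

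\bibitem{BSXZ}
L.~Brandolese, L.-Y.~Shou, J.~Xu and P.~Zhang, Sharp decay characterization for the compressible Navier-Stokes equations, \textit{Adv. Math.} {\bf 456} (2024) 109905.

\bibitem{CD1}
F.~Charve and R.~Danchin, A global existence result for the compressible Navier-Stokes equations in the critical $L^p$ framework, \textit{Arch. Ration. Mech. Anal.} {\bf 198} (2010) 233--271.

\bibitem{CDX}
F.~Charve, R.~Danchin and J.~Xu, Gevrey analyticity and decay for the compressible Navier-Stokes system with capillarity, arXiv:1805.01764.

\bibitem{CMZ}
Q.~Chen, C.~Miao and Z.~Zhang, Global well-posedness for compressible Navier-Stokes equations with highly oscillating initial velocity, \textit{Comm. Pure Appl. Math.} {\bf 63} (2010) 1173--1224.

\bibitem{CMZ2}
Q.~Chen, C.~Miao and Z.~Zhang, Well-posedness in critical spaces for the compressible Navier-Stokes equations with density dependent viscosities, \textit{Rev. Mat. Iberoam.} {\bf 26} (2010) 915--946.

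\bibitem{CD2}
N.~Chikami and R.~Danchin, On the global existence and time decay estimates in critical spaces for the Navier-Stokes-Poisson system, \textit{Math. Nachr.} {\bf 290} (2017) 1939--1970.

\bibitem{D1}
R.~Danchin, Global existence in critical spaces for compressible Navier-Stokes equations, \textit{Invent. Math.} {\bf 141} (2000) 579--614.

\bibitem{D2}
R.~Danchin, The one-dimensional compressible Navier-Stokes equations in critical regularity spaces, arXiv:2603.15211.

\bibitem{DX}
R.~Danchin and J.~Xu, Optimal time-decay estimates for the compressible Navier-Stokes equations in the critical $L^p$ framework, \textit{Arch. Ration. Mech. Anal.} {\bf 224} (2017) 53--90.

\bibitem{FT}
C.~Foias and R.~Temam, Gevrey class regularity for the solutions of the Navier-Stokes equations, \textit{J. Funct. Anal.} {\bf 87} (1989) 359--369.

\bibitem{GW}
Y.~Guo and Y.~Wang, Decay of dissipative equations and negative Sobolev spaces, \textit{Comm. Partial Differential Equations} {\bf 37} (2012) 2165--2208.

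\bibitem{HL}
C.~Hao and H.-L.~Li, Global existence for compressible Navier-Stokes-Poisson equations in three and higher dimensions, \textit{J. Differential Equations} {\bf 246} (2009) 4791--4812.

\bibitem{HB}
B.~Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, \textit{Arch. Ration. Mech. Anal.} {\bf 202} (2011) 427--460.

\bibitem{HD}
D.~Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, \textit{J. Differential Equations} {\bf 120} (1995) 215--254.

\bibitem{LMZ}
H.-L.~Li, A.~Matsumura and G.~Zhang, Optimal decay rate of the compressible Navier-Stokes-Poisson system in $\R^3$, \textit{Arch. Ration. Mech. Anal.} {\bf 196} (2010) 681--713.

\bibitem{OT}
M.~Oliver and E.~S.~Titi, Remark on the rate of decay of higher order derivatives for solutions to the Navier-Stokes equations in $\R^n$, \textit{J. Funct. Anal.} {\bf 172} (2000) 1--18.

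\bibitem{S}
W.~Shi, Optimal time-decay estimates for the compressible Navier-Stokes-Poisson equations without additional smallness assumptions, arXiv:1908.01209.

\bibitem{SX}
W.~Shi and J.~Xu, A sharp time-weighted inequality for the compressible Navier-Stokes-Poisson system in the critical $L^p$ framework, arXiv:1803.10125.

\bibitem{T}
T.~Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, \textit{Internat. Math. Res. Notices} (2001) 299--328.

\bibitem{W}
Y.~Wang, Decay of the Navier-Stokes-Poisson equations, \textit{J. Differential Equations} {\bf 253} (2012) 273--297.

\bibitem{XX}
Z.~Xin and J.~Xu, Optimal decay for the compressible Navier-Stokes equations without additional smallness assumptions, arXiv:1812.11714.

\end{thebibliography}
\end{document}
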